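\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathsf{Re}}

\begin{document}

\renewcommand{\labelitemi}{---}

\title[A short proof of the absence of eigenvalues]{A short proof of the absence of eigenvalues for translationally invariant magnetic Laplacians}
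\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, under weaker assumptions, of the theorems of Raymond and Royer on planar magnetic Laplacians whose field depends on one variable. It rests on a polynomial identity and on the continuity of the Fredholm index, and needs neither the harmonic approximation nor analytic perturbation theory. For integrable fields, it excludes eigenvalues at all energies and for every value of the flux.
\end{abstract}

\maketitle

\section{Context and results}

\subsection{Magnetic fields depending on one variable}
Let $b:\R\to\R$ be continuous and let $a$ be a real primitive of $b$. The magnetic Laplacian with field $B(x,y)=b(x)$ is the non-negative self-adjoint operator
\[
\LL=D_x^2+\big(D_y-a(x)\big)^2\,,\qquad D=-i\partial\,,
\]
defined on $L^2(\R^2)$ through its quadratic form. We assume throughout that the two limits
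\[
\phi_\pm=\lim_{x\to\pm\infty}a(x)
\]
exist in $[-\infty,+\infty]$.

\subsection{Context and motivation}
A non-zero constant field produces eigenvalues of infinite multiplicity, the Landau levels. They are expected to disappear as soon as $b$ is not constant, see \cite{I85} and \cite[Section 6.5]{CFKS}. Our aim is to simplify the proof of the following two results in this direction, which are Theorems 1.2 and 1.4 of \cite{RR}.

\begin{theorem}[Raymond--Royer '19]\label{th-RR}
Let the fields below be of class $\mathscr{C}^1$.
\begin{enumerate}[\rm (i)]
\item Suppose that $b(x)\sim c_1x^\alpha$ as $x\to+\infty$ and $|b'(x)|\leq C\langle x\rangle^{\alpha-1}$, where $c_1,C>0$, $\alpha>-1$ and $\alpha\neq0$. Then the point spectrum of $\LL$ is empty.
\item Let $b_1\in L^1(\R)$ have integral $1$, and set
\[
a_1(x)=\int_{-\infty}^xb_1(s)\dd s\,,\qquad \LL_h=h^2D_x^2+\big(hD_y-a_1(x)\big)^2\,,\qquad h>0\,.
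\]
Then no $\lambda\geq\frac14$ is an eigenvalue of $\LL_h$. Suppose moreover that $b_1>0$, that $b_1'$ is polynomially bounded, and that $a_1\in L^1(\R_-)$ and $a_1-1\in L^1(\R_+)$. If $\eta_h=o(|\ln h|^{-6})$ and $h$ is small enough, then no $\lambda<\eta_h$ is an eigenvalue of $\LL_h$.
\end{enumerate}
\end{theorem}

The proof in \cite{RR} has two parts. Jost asymptotics and analytic perturbation theory show that an eigenvalue of $\LL$ must come from a constant dispersion curve. A parameter dependent harmonic approximation, based on uniform Agmon estimates, then describes these curves accurately enough to see that they vary.

We replace the first part by a continuation principle, Proposition \ref{prop-cont}, which remains valid inside the essential spectrum of the fibers. After that, crude estimates suffice, and no asymptotic expansion of the dispersion curves is needed.

\subsection{Relations with earlier work}
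The idea of examining the dispersion curves at large frequencies goes back to Iwatsuka \cite{I85}. Further criteria for bounded fields are given in \cite{MP97,EK00,T16,M26}. Our argument is self-contained up to textbook facts, but it has the following antecedents:
\begin{itemize}
\item the linearization and factorization of self-adjoint quadratic pencils, due to Krein and Langer \cite{KL64}, of which \eqref{eq-fact} is an elementary variant;
\item the spectral points of type $\pi_\pm$ of Azizov, Jonas and Trunk \cite{AJT05}, near which Philipp and Trunk \cite[Theorem 4.2]{PT14} prove an abstract alternative of the same nature as Proposition \ref{prop-cont};
\item the classical energy argument for potentials which are integrable or of bounded variation (see Weidmann \cite{W67}), reproduced in Lemma \ref{lem-ode}.
\end{itemize}

\subsection{Main results}
Our first statement concerns the case where $a$ confines the particle on at least one side.

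\begin{theorem}\label{th-conf}
Suppose that $\phi_+=+\infty$ and that $b(x)$ tends to $0$ or to $+\infty$ as $x\to+\infty$. Then, whatever the value of $\phi_-\in[-\infty,+\infty]$, the point spectrum of $\LL$ is empty.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Theorem \ref{th-RR}~(i) follows: $\alpha>-1$ gives $\phi_+=+\infty$, and $\alpha\neq0$ gives the required limit of $b$. The bound on $b'$ is not used.
\item When $\phi_-$ is finite, the proof in \cite{RR} relies on \cite[Proposition 2.1 (iii)]{RR}, and thus on the condition $a-\phi_-\in L^1(\R_-)$, which is absent from the statement. No rate of convergence is needed here.
\end{itemize}
\end{remark}

The second statement concerns a finite flux.

\begin{theorem}\label{th-flux}
Suppose that $b\in L^1(\R)$. Then the point spectrum of $\LL$ is empty. The same holds if, instead, $\phi_\pm$ are finite and $a-\phi_\pm\in L^1(\R_\pm)$ for both signs.
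\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item We have $\LL_h=h^2\LL$ for $a=a_1/h$. Hence $\LL_h$ has no eigenvalue at all, for any $h>0$. This contains Theorem \ref{th-RR}~(ii) and answers the question about the interval $(\eta_h,\frac14)$ raised in \cite[Remark 1.5]{RR}.
\item In Theorem \ref{th-RR}~(ii) we read the integrals of \cite{RR} as Lebesgue integrals, in agreement with \cite[Section 1.2]{RR}. The last sentence of Theorem \ref{th-flux} also allows improper integrals, under the condition used in the proof of \cite{RR}.
\end{itemize}
\end{remark}

\subsection{Organization of the proofs}
Section \ref{sec-fibers} fixes the notation for the fibers. The continuation principle is established in Section \ref{sec-cont}. Theorems \ref{th-conf} and \ref{th-flux} are deduced from it in Sections \ref{sec-conf} and \ref{sec-flux}.

\section{Reminders on the fibers}\label{sec-fibers}

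We write $\nr{\cdot}$ and $\innp{\cdot}{\cdot}$ for the norm and the inner product of $L^2(\R)$. For $\xi\in\R$, consider the form
\[
q_\xi(u,v)=\innp{u'}{v'}+\innp{(\xi-a)u}{(\xi-a)v}\,,\qquad q_\xi(u)=q_\xi(u,u)\,,
\]
on $Q=\set{u\in H^1(\R):au\in L^2(\R)}$. With the norm $(q_0(u)+\nr{u}^2)^{1/2}$, the space $Q$ is a separable Hilbert space. The associated operator is $\LL_\xi=D_x^2+(\xi-a)^2$, and its domain consists of the $u\in Q$ for which the distribution $-u''+(\xi-a)^2u$ is in $L^2(\R)$. For $\lambda\in\R$ we set
\[
\Xi_\lambda=\set{\xi\in\R:\lambda\text{ is an eigenvalue of }\LL_\xi}\,.
\]
If $\xi\in\Xi_\lambda$ and $\psi$ is a corresponding normalized eigenfunction, then
\begin{equation}\label{eq-energy}
\nr{\psi'}^2+\nr{(\xi-a)\psi}^2=\lambda\,.
\end{equation}
In particular, $\Xi_\lambda$ is empty for $\lambda\leq0$.

The Fourier transform in $y$ turns $\LL$ into the direct integral of the $\LL_\xi$ (see \cite[Section XIII.16]{RS4}). The transform of an eigenfunction of $\LL$ with eigenvalue $\lambda$ vanishes for almost every $\xi\notin\Xi_\lambda$. \emph{It is therefore enough to prove that $\Xi_\lambda$ is at most countable for each $\lambda>0$.} We fix $\lambda>0$ from now on.

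In one case we shall also use the min-max values
\[
\lambda_n(\xi)=\inf_{\substack{F\subset Q\\ \dim F=n}}\ \max_{\substack{u\in F\\ \nr{u}=1}}q_\xi(u)\,,\qquad n\geq1\,.
\]
They are continuous in $\xi$, since $|q_\xi(u)^{1/2}-q_\eta(u)^{1/2}|\leq|\xi-\eta|\nr{u}$. Those lying below the essential spectrum are exactly the eigenvalues located there, repeated according to multiplicity \cite[Section XIII.1]{RS4}. Every eigenvalue is simple, because the Wronskian of two $H^1$ solutions is both constant and integrable. Finally, adding a bounded compactly supported potential does not change the essential spectrum, so that
\begin{equation}\label{eq-ess}
\inf\sigma_{\mathsf{ess}}(\LL_\xi)\geq\liminf_{|x|\to+\infty}\big(\xi-a(x)\big)^2\,.
\end{equation}

\section{Continuation of flat bands}\label{sec-cont}

We introduce the exceptional set
\[
K_\lambda=
\begin{cases}
\emptyset&\text{if $\phi_-$ and $\phi_+$ are infinite,}\\
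\set{\phi}&\text{if exactly one limit $\phi$ is finite,}\\
\set{\xi:0\leq(\xi-\phi_-)(\phi_+-\xi)\leq\lambda}&\text{if $\phi_-$ and $\phi_+$ are finite.}
\end{cases}
\]

\begin{proposition}\label{prop-cont}
Let $I\subset\R\setminus K_\lambda$ be an interval. If $I\cap\Xi_\lambda$ is uncountable, then $I\subset\Xi_\lambda$.
\end{proposition}

We use two standard facts on bounded operators between Hilbert spaces (see \cite[Section 19.1]{H3}):
\begin{itemize}
\item if the conditions $f_j\rightharpoonup0$ and $Tf_j\to0$ always imply $f_j\to0$, then $T$ has finite dimensional kernel and closed range;
\item the index is constant along a norm continuous path of Fredholm operators.
\end{itemize}

\begin{proof}
Choose a normalized eigenfunction $\psi_\eta\in\ker(\LL_\eta-\lambda)$ for each $\eta\in I\cap\Xi_\lambda$. The pairs $(\eta,\psi_\eta)$ form an uncountable subset of $\R\times Q$. Fix a countable base of open sets of this space, and discard the pairs lying in a basic set which contains only countably many of them. Only countably many pairs are discarded, and none of the remaining ones is isolated among them. Their first coordinates form a non-empty set $S\subset I\cap\Xi_\lambda$ such that
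\begin{equation}\label{eq-perfect}
\text{each $\eta\in S$ is a limit of points $\eta_j\in S\setminus\set{\eta}$ with $\psi_{\eta_j}\to\psi_\eta$ in $Q$.}
\end{equation}

\smallskip\noindent\emph{Step 1: a polynomial identity.}
Let $\eta,\zeta\in S$ be distinct. The left-hand side of
\begin{equation}\label{eq-poly}
q_\xi(\psi_\eta,\psi_\zeta)-\lambda\innp{\psi_\eta}{\psi_\zeta}=(\xi-\eta)(\xi-\zeta)\innp{\psi_\eta}{\psi_\zeta}
\end{equation}
is a polynomial of degree at most two in $\xi$. It vanishes at $\eta$ and at $\zeta$, and its coefficient of $\xi^2$ is $\innp{\psi_\eta}{\psi_\zeta}$. Thus \eqref{eq-poly} holds for all $\xi\in\R$. By \eqref{eq-perfect}, it also holds when $\eta=\zeta$.

Consider the Hilbert spaces
\begin{align*}
X&=\overline{\mathsf{span}}\set{(\psi_\eta,\eta\psi_\eta,\eta^2\psi_\eta):\eta\in S}\subset L^2(\R)^3\,,\\
Y&=\overline{\mathsf{span}}\set{(\psi_\eta,\eta\psi_\eta):\eta\in S}\subset L^2(\R)^2\,.
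\end{align*}
For every $(u,v)\in Y$ we have $u\in Q$ and
\begin{equation}\label{eq-fact}
\forall\xi\in\R\,,\qquad q_\xi(u)=\lambda\nr{u}^2+\nr{\xi u-v}^2\,.
\end{equation}
Indeed, for finite linear combinations this follows from \eqref{eq-poly} by sesquilinearity. If a sequence of such combinations converges in $L^2(\R)^2$, then \eqref{eq-fact}, applied to differences with $\xi=0$, shows that the first components converge in $Q$. We may therefore pass to the limit.

If $(u,v,w)\in X$, then $(u,v)\in Y$. Moreover, in the sense of distributions,
\begin{equation}\label{eq-lin}
-u''+a^2u-2av+w=\lambda u\,,
\end{equation}
since this linear equation holds for the generators and is stable under $L^2$ limits.

\smallskip\noindent\emph{Step 2: a family of operators with dense range.}
For $\xi\in\R$, set
\[
T_\xi(u,v,w)=(\xi u-v,\ \xi v-w)\,.
\]
The generator of $X$ with index $\eta$ is sent to $(\xi-\eta)(\psi_\eta,\eta\psi_\eta)$. Hence $T_\xi$ is a bounded operator from $X$ to $Y$, and it is norm continuous in $\xi$. Its range contains all the generators of $Y$ with $\eta\neq\xi$, so it is dense by \eqref{eq-perfect}.

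The kernel of $T_\xi$ consists of the elements of $X$ of the form $(u,\xi u,\xi^2u)$. For these, $u\in Q$ and \eqref{eq-lin} reads $\LL_\xi u=\lambda u$. Consequently,
\begin{equation}\label{eq-ker}
\xi\in S\quad\Longrightarrow\quad\ker T_\xi\neq\set{0}\quad\Longrightarrow\quad\xi\in\Xi_\lambda\,.
\end{equation}

\smallskip\noindent\emph{Step 3: the Fredholm property.}
Let $\xi\in I$, and let $f_j=(u_j,v_j,w_j)\rightharpoonup0$ in $X$ with $T_\xi f_j\to0$. We claim that $f_j\to0$. By the form of $T_\xi$, it suffices to show that $u_j\to0$. If this fails, we can extract a subsequence and rescale so that $\nr{u_j}=1$. Then \eqref{eq-fact} and its derivative in $\xi$ give
\begin{equation}\label{eq-moments}
q_\xi(u_j)\to\lambda\,,\qquad\int_\R(\xi-a)|u_j|^2\dd x=\Re\innp{\xi u_j-v_j}{u_j}\to0\,.
\end{equation}
In particular, $(u_j)$ is bounded in $H^1(\R)$, and it tends to $0$ in $L^2_{\mathrm{loc}}(\R)$ by the Rellich theorem. After a further extraction, the masses $\int_{\R_\pm}|u_j|^2\dd x$ have limits $m_\pm\geq0$.

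If $\phi_\pm$ is infinite, then $1+|\xi-a|=o\big((\xi-a)^2\big)$ at $\pm\infty$, and the bound on $q_\xi(u_j)$ implies
\[
\int_{\R_\pm}\big(1+|\xi-a|\big)|u_j|^2\dd x\to0\,.
\]
If $\phi_\pm$ is finite, then $\int_{\R_\pm}(\xi-a)^k|u_j|^2\dd x\to m_\pm(\xi-\phi_\pm)^k$ for $k=1,2$. Summing over the finite limits only, we deduce from $\nr{u_j}=1$ and \eqref{eq-moments} that
\[
\sum m_\pm=1\,,\qquad\sum m_\pm(\xi-\phi_\pm)=0\,,\qquad0\leq\sum m_\pm(\xi-\phi_\pm)^2\leq\lambda\,.
\]
The first relation shows that at least one limit is finite. If exactly one is, the second relation shows that it equals $\xi$. If both are, the first two relations show that the third sum equals $(\xi-\phi_-)(\phi_+-\xi)$. In each case $\xi\in K_\lambda$, which is excluded. The claim is proved.

\smallskip
For $\xi\in I$, the operator $T_\xi$ thus has finite dimensional kernel and closed range. Since the range is dense, $T_\xi$ is a surjective Fredholm operator. Its index is then $\dim\ker T_\xi$, and this number is constant on $I$. As $S$ is a non-empty subset of $I$, \eqref{eq-ker} yields $I\subset\Xi_\lambda$.
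\end{proof}

\section{Absence of eigenvalues with transverse confinement}\label{sec-conf}

Here $K_\lambda$ has at most one point, so that Proposition \ref{prop-cont} carries a flat band to large frequencies.

\begin{proof}[Proof of Theorem \ref{th-conf}]
Suppose that $\Xi_\lambda$ is uncountable. By Proposition \ref{prop-cont}, it equals $\R$ if $\phi_-$ is infinite, and it contains $(-\infty,\phi_-)$ or $(\phi_-,+\infty)$ if $\phi_-$ is finite. When $\phi_->-\infty$, the function $a$ is bounded from below, and so is $\Xi_\lambda$ by \eqref{eq-energy}. The only remaining possibility is that
\[
\phi_-<+\infty\qquad\text{and}\qquad[\xi_0,+\infty)\subset\Xi_\lambda\quad\text{for some }\xi_0>\phi_-+\sqrt\lambda\,.
\]

\smallskip\noindent\emph{First case: $b(x)\to+\infty$.}
Fix $M>\sqrt\lambda$ and let $J_\xi=\set{x:|\xi-a(x)|\leq M}$. Take $R$ so large that $\inf_{x\geq R}b(x)>0$. Since $a$ is bounded from above on $(-\infty,R]$, for large $\xi$ we have $J_\xi\subset(R,+\infty)$, and then $|J_\xi|\leq2M/\inf_{x\geq R}b(x)$. As $R$ is arbitrarily large, $|J_\xi|\to0$ when $\xi\to+\infty$.

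For $\xi\geq\xi_0$, let $\psi$ be as in \eqref{eq-energy}. Then $\nr{\psi}_\infty^2\leq\nr{\psi}\nr{\psi'}\leq\sqrt\lambda$, and
\[
1=\int_{J_\xi}|\psi|^2\dd x+\int_{\R\setminus J_\xi}|\psi|^2\dd x\leq\sqrt\lambda\,|J_\xi|+\frac{\lambda}{M^2}\,.
\]
This is false for large $\xi$.

\smallskip\noindent\emph{Second case: $b(x)\to0$.}
For $\xi\geq\xi_0$, the simple eigenvalue $\lambda$ of $\LL_\xi$ lies below the essential spectrum, by \eqref{eq-ess}. Hence $\lambda=\lambda_n(\xi)$ for exactly one index $n$. The strict inequalities $\lambda_{n-1}(\xi)<\lambda<\lambda_{n+1}(\xi)$, where $\lambda_0=0$, persist near $\xi$. Thus $n$ is locally constant, and therefore constant on $[\xi_0,+\infty)$.

Let $\ell>0$, and let $t$ be so large that $a(t)\geq\xi_0$. We take $\xi=a(t)$ and use as test functions the first $n$ Dirichlet eigenfunctions of $D_x^2$ on $(t,t+\ell)$, extended by zero. This gives
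\[
\lambda=\lambda_n\big(a(t)\big)\leq\frac{n^2\pi^2}{\ell^2}+\ell^2\sup_{x\geq t}b(x)^2\,.
\]
Letting $t\to+\infty$ and then $\ell\to+\infty$, we contradict $\lambda>0$.
\end{proof}

\section{Absence of eigenvalues without transverse confinement}\label{sec-flux}

When the flux is finite, Proposition \ref{prop-cont} carries a flat band into the essential spectrum of the fibers, where it cannot exist.

\begin{proof}[Proof of Theorem \ref{th-flux}]
Both limits are finite. Replacing $a(x)$ by $a(-x)$ if necessary, we assume that $\phi_-\leq\phi_+$. We first observe that
\begin{equation}\label{eq-gap}
\forall\xi\in\Xi_\lambda\,,\qquad|\xi-\phi_-|\geq\sqrt\lambda\quad\text{and}\quad|\xi-\phi_+|\geq\sqrt\lambda\,.
\end{equation}
Indeed, if $|\xi-\phi_+|<\sqrt\lambda$, then $p=\lambda-(\xi-a)^2$ has a positive limit at $+\infty$. Lemma \ref{lem-ode} applies with $g=p$ if $b\in L^1(\R)$, and with $g=\lambda-(\xi-\phi_+)^2$ if $a-\phi_+\in L^1(\R_+)$. It shows that $\xi\notin\Xi_\lambda$. The argument at $-\infty$ is the same.

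The half-lines $(-\infty,\phi_-)$ and $(\phi_+,+\infty)$ do not meet $K_\lambda$, and by \eqref{eq-gap} neither is contained in $\Xi_\lambda$. By Proposition \ref{prop-cont}, they contain at most countably many points of $\Xi_\lambda$. The other points of $\Xi_\lambda$ belong to
\[
J=\set{\xi:\phi_-+\sqrt\lambda\leq\xi\leq\phi_+-\sqrt\lambda}\,.
\]
If $J$ has at most one point, we are done. Otherwise $\phi_+-\phi_->2\sqrt\lambda$, so that $(\xi-\phi_-)(\phi_+-\xi)>\lambda$ on $J$, and hence on an open interval $I\supset J$. This interval does not meet $K_\lambda$, and it is not contained in $\Xi_\lambda$, again by \eqref{eq-gap}. By Proposition \ref{prop-cont}, $I\cap\Xi_\lambda$ is at most countable, and so is $\Xi_\lambda$.
\end{proof}

\appendix

\section{}

For completeness we prove the classical fact used in \eqref{eq-gap}; see \cite{W67} for stronger results.

\begin{lemma}\label{lem-ode}
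Let $p\in\mathscr{C}^0(\R_+,\R)$ and $g\in\mathscr{C}^1(\R_+,\R)$. Suppose that $g'$ and $p-g$ are integrable, and that the limit of $g$ at $+\infty$ is positive. Then $-\psi''=p\psi$ has no non-zero solution in $H^1(\R_+)$.
\end{lemma}

\begin{proof}
Let $\psi$ be such a solution. The function $E=|\psi'|^2+g|\psi|^2$ is integrable. Choose $R$ and $c>0$ such that $g\geq c$ on $[R,+\infty)$. On this half-line, $E>0$ by uniqueness for the Cauchy problem, and
\[
|E'|=\Big|g'|\psi|^2+2(g-p)\Re\big(\psi'\overline\psi\big)\Big|\leq\Big(c^{-1}|g'|+c^{-1/2}|g-p|\Big)E\,.
\]
Thus $\ln E$ is bounded on $[R,+\infty)$, which contradicts the integrability of $E$.
\end{proof}

\end{document}
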